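\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\ensuremath{\mathcal{F}}}
\newcommand{\cl}{\ensuremath{\mathcal{L}}}
\newcommand{\I}{\ensuremath{\mathcal{I}}}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\DeclareMathOperator{\lab}{label}

\begin{document}

\title{Recognizing Graph Search Trees:\\ One Tie-Break and One Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2018, Beisegel, Denkert, K\"ohler, Krnc, Piva\v{c}, Scheffler and Strehler proved that last-in trees of LDFS can be recognized in polynomial time, whereas recognizing first-in trees of LBFS, MCS and MNS is \NP-complete, even on weakly chordal graphs. We give short, self-contained proofs of both statements. For the first, it is enough to break the ties of LDFS by depth in the given tree. For the second, one reduction handles all three searches, and LDFS as well. It rests on the fact that each of these searches begins by visiting a maximal clique.
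\end{abstract}

\section{Introduction}

\paragraph*{Motivation.}
A search of a connected graph produces a spanning tree if every newly visited vertex is joined to one of its visited neighbors. Breadth First Search (BFS) traditionally uses the first such neighbor, which gives the \emph{\cf-tree}, and Depth First Search (DFS) uses the last one, which gives the \emph{\cl-tree}. Both rules also apply to Lexicographic BFS (LBFS)~\cite{rtl}, Lexicographic DFS (LDFS)~\cite{ck}, Maximum Cardinality Search (MCS)~\cite{ty} and Maximal Neighborhood Search (MNS)~\cite{ck}. A tree retains only part of the order in which the vertices were visited. The \emph{tree recognition problem} of a search asks whether, for a given spanning tree, a suitable order exists at all.

\paragraph*{Related work.}
The classical trees of BFS and DFS can be recognized in linear time; see Hagerup and Nowak~\cite{hn}, Korach and Ostfeld~\cite{ko} and Manber~\cite{manber}. The other four searches were studied by Beisegel et al.~\cite{source}, whose main result has two parts.
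\begin{enumerate}
\item[(A)] The \cl-tree recognition problem of LDFS is solvable in polynomial time on all graphs.
\item[(B)] The \cf-tree recognition problems of LBFS, MCS and MNS are \NP-complete on weakly chordal graphs.
\end{enumerate}
They supplement this with linear time algorithms for split graphs, which we do not revisit. Their proof of~(A) first shows that being an LDFS tree passes to subtrees and the subgraphs they induce. Their proof of~(B) consists of one reduction for LBFS and another for MCS and MNS. Each is analyzed by tracing the choices of the search, and each has its own proof of weak chordality, based on a result of Spinrad and Sritharan on two-pairs~\cite{ss}.

The journal version~\cite{journal} extends~(B) to LDFS. Its reduction for LDFS, MCS and MNS was recently adapted to a more general kind of tree by Krowiorz and Scheffler~\cite{ks}. A second route to~(A) is due to Beisegel, K\"ohler, Scheffler and Strehler~\cite{ldfs}, who use partition refinement and an exchange argument to turn a rooted LDFS tree into an LDFS order in linear time.

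\paragraph*{Our contribution.}
We prove (A) and~(B), including the extension to LDFS, using no outside result except the \NP-completeness of 3-SAT. Table~\ref{tab} compares the arguments. For~(A), we run an ordinary LDFS that prefers vertices close to the root. For~(B), we construct a tree which forces the initial maximal clique of the search to avoid all clause vertices. Such a clique is a satisfying assignment, so nothing else about the search has to be traced. The same tree works for all four searches, and it has only three vertices that are not leaves.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Proof in~\cite{source} & This paper\\
\midrule
\cl-trees of LDFS & passing to induced subgraphs & one comparison of two labels\\
Reductions & two, for three searches & one, for four searches\\
From tree to assignment & tracing the search & maximality of a clique\\
Weak chordality & two proofs using two-pairs & one direct check\\
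\bottomrule
\end{tabular}
\caption{The ingredients of the original proofs and of ours.}\label{tab}
\end{table}

Several ingredients are borrowed. The encoding of literals and clauses is that of the MNS reduction in~\cite{source}. That paper also fixes the start vertex by its tree edges, prescribes the order of two vertices by a common neighbor of degree two, and observes that LDFS labels come from a single path to the root. Scheffler~\cite{psop} showed in general that a rooted \cf-tree amounts to a set of precedence constraints. Finding a maximal clique inside a prescribed set is, in the complement, the extension problem for independent sets studied by Casel et al.~\cite{casel}. Tie-breaking by a fixed priority is a standard device~\cite{tie} and is used for LDFS trees in~\cite{ldfs}. What we add is the choice of depth as the priority, and the constraints of Lemma~\ref{lem:order}, which reduce the hardness proof to a statement about the initial clique.

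Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:ldfs} proves~(A), and Section~\ref{sec:hard} proves~(B).

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation}

Input graphs $G=(V,E)$ are finite, simple, undirected and connected, and $N(v)$ is the set of neighbors of $v$. A \emph{non-neighbor} of $v$ is a vertex outside $N(v)\cup\{v\}$. We call $G$ \emph{weakly chordal} if all induced cycles of $G$ and of its complement $\overline{G}$ have at most four vertices. We write $u\prec_\sigma v$ if $u$ comes before $v$ in the vertex order $\sigma$. In a rooted tree, the \emph{ancestors} of $v$ are the vertices on the path from the root to $v$, including $v$ itself, and $v$ is a \emph{descendant} of each of them.

\subsection{Graph Searches}

We describe the searches in the manner of Corneil et al.~\cite{tie}. At any moment, the \emph{label} of an unvisited vertex $v$ is the set $\lab(v)$ of its visited neighbors. For unvisited vertices $v$ and $w$ with different labels, we say that $v$ \emph{beats} $w$
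\begin{itemize}
\item in LBFS, if the earliest vertex that lies in exactly one of the two labels lies in $\lab(v)$;
\item in LDFS, if the latest vertex that lies in exactly one of the two labels lies in $\lab(v)$;
\item in MCS, if $|\lab(v)|>|\lab(w)|$;
\item in MNS, if $\lab(v)\supsetneq\lab(w)$.
\end{itemize}
An unvisited vertex is \emph{eligible} if no vertex beats it, and in each step the search visits any eligible vertex. All four relations are strict partial orders, so a partial run can always be completed. In all four, $v$ beats $w$ whenever $\lab(v)\supsetneq\lab(w)$. Since $G$ is connected, every vertex but the first is therefore visited after one of its neighbors. We also obtain the following elementary fact, whose first half is already used in~\cite{source}.

\begin{lemma}\label{lem:clique}
Each of the four searches can begin with the vertices of any clique, in any order. Each of their orders begins with the vertices of an inclusion-maximal clique.
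\end{lemma}
\begin{proof}
Suppose that the visited vertices form a clique $K$, possibly empty, which is not maximal. Then some vertex has label $K$, and all labels are subsets of $K$. Hence the eligible vertices are exactly those with label $K$, that is, those which extend $K$ to a larger clique. Both claims follow by induction.
\end{proof}

\subsection{The Search Tree Recognition Problem}

\begin{definition}[\cite{source}]
Let $\sigma$ be a search order of $G$. Joining every vertex but the first to the earliest of its preceding neighbors yields the \emph{first-in tree}, or \emph{\cf-tree}, of $\sigma$. Joining it to the latest of its preceding neighbors yields the \emph{last-in tree}, or \emph{\cl-tree}.
\end{definition}

For each search we consider the following problem. No start vertex is prescribed.

\begin{quote}
\textbf{\cf-Tree (\cl-Tree) Recognition}\\
\emph{Instance:} A graph $G$ together with one of its spanning trees $T$.\\
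\emph{Question:} Does some order of $G$ produced by the search have \cf-tree (\cl-tree) $T$?
\end{quote}

The order is a certificate that can be checked in polynomial time, so these problems are in \NP.

\section{A Polynomial Algorithm for LDFS}\label{sec:ldfs}

Algorithm~\ref{alg} tries every root and consults the tree only to break ties. As all labels are empty at first, the run for $r$ starts in $r$.

\begin{algorithm}[ht]
\KwIn{A graph $G=(V,E)$ and a spanning tree $T$ of $G$.}
\KwOut{Whether $T$ is an \cl-tree of LDFS on $G$.}
\ForEach{$r\in V$}{
  run LDFS on $G$, always visiting an eligible vertex that is closest to $r$ in $T$\;
  \lIf{the resulting order has \cl-tree $T$}{\Return yes}
}
\Return no\;
\caption{Recognition of \cl-trees of LDFS}\label{alg}
\end{algorithm}

We need Tarjan's classical property of depth first trees~\cite{tarjan} and include its proof.

\begin{lemma}\label{lem:palm}
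Let $T$ be the \cl-tree of an LDFS order $\sigma$, rooted at the first vertex of $\sigma$. If $uv\in E$ and $u\prec_\sigma v$, then $v$ is a descendant of $u$.
\end{lemma}
\begin{proof}
Let $u\prec_\sigma w\preceq_\sigma v$. When $w$ is chosen, $u$ lies in $\lab(v)$ and $v$ does not beat $w$. So $\lab(w)$ contains $u$ or a later vertex, and the parent of $w$ is $u$ or lies between $u$ and $w$ in $\sigma$. By induction along $\sigma$, every such $w$ is a descendant of $u$.
\end{proof}

\begin{theorem}\label{thm:ldfs}
Algorithm~\ref{alg} solves the \cl-tree recognition problem of LDFS in polynomial time.
\end{theorem}
\begin{proof}
The algorithm performs at most $|V|$ runs of LDFS, and it accepts only after finding an order with \cl-tree $T$. Conversely, let $T$ be the \cl-tree of an LDFS order $\sigma$ starting in $r$. Root $T$ at $r$, and let $\tau$ be the order of the algorithm's run for $r$. We show that $\tau$ has \cl-tree $T$.

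Call a sequence of vertices \emph{top-down} if each of its vertices other than $r$ is preceded by its parent. The order $\sigma$ is top-down. After a top-down sequence has been visited, an unvisited vertex has no visited descendant. Thus, by Lemma~\ref{lem:palm}, its label consists of ancestors only. In particular, in a top-down order of $V$ the latest preceding neighbor of a vertex is its parent. It therefore suffices to show that $\tau$ is top-down.

Assume that $\tau$ is top-down so far and is about to visit $v$. Let $u$ be the unvisited ancestor of $v$ closest to $r$, and let $P$ be the set of ancestors of $u$ other than $u$. Compare this moment with the one at which $\sigma$ is about to visit $u$. At both moments, $u$ and $v$ are unvisited and have the labels $N(u)\cap P$ and $N(v)\cap P$, and $P$ has been visited from the root downwards. So the two labels compare in the same way in both runs. Since $\sigma$ chooses $u$ and $\tau$ chooses $v$, neither vertex beats the other, which in LDFS means that their labels are equal. Hence $u$ is also eligible in $\tau$, and the tie-break gives $u=v$. Thus $\tau$ remains top-down.
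\end{proof}

\section{\NP-Completeness for LBFS, LDFS, MCS and MNS}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For each of LBFS, LDFS, MCS and MNS, recognizing \cf-trees is \NP-complete, even if the graph is weakly chordal and all but three vertices of the tree are leaves.
\end{theorem}

Fix one of the four searches. Let $\I$ be a 3-SAT formula with variables $x_1,\dots,x_k$ and clauses $C_1,\dots,C_l$, where $k,l\geq 1$. The graph $G(\I)$ has the following vertices and edges, and no others (see Figure~\ref{fig}).
\begin{itemize}
\item The set $Y$ consists of the $2k$ literals and three vertices $r,p,q$. Any two vertices of $Y$ are adjacent, except for the pairs $\{x_i,\overline{x}_i\}$ and the pair $\{p,q\}$.
\item For $1\le j\le l$, a vertex $c_j$ is adjacent to all of $Y$ except the literals of $C_j$.
\item A vertex $t_0$ is adjacent to $p$ and $q$. For $1\le j\le l$, a vertex $t_j$ is adjacent to $q$ and $c_j$.
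\end{itemize}
The non-neighbors of $r$ are $t_0,\dots,t_l$. Hence the edges at $r$, together with $pt_0$ and $qt_1,\dots,qt_l$, form a spanning tree $T(\I)$, in which every vertex other than $r,p,q$ is a leaf. The construction takes polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=2pt},tree/.style={line width=2pt}]
\draw[rounded corners=5pt,fill=black!7] (-0.9,-0.6) rectangle (6.2,3.8);
\foreach \i/\x in {1/0,2/1.7,3/3.4}{
  \node[v,label=above:$x_\i$] (x\i) at (\x,3) {};
  \node[v,label=left:$\overline{x}_\i$] (n\i) at (\x,1.9) {};
  \draw[dashed] (x\i)--(n\i);
}
\node[v,label=above:$p$] (p) at (5.4,3) {};
\node[v,label=left:$q$] (q) at (5.4,1.9) {};
\node[v,label=left:$c_1$] (c1) at (0.8,-0.2) {};
\node[v,label=below:$c_2$] (c2) at (4.4,0.6) {};
\node[v,label=left:$r$] (r) at (-2.2,1.6) {};
\node[v,label=right:$t_0$] (t0) at (7.6,2.7) {};
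\node[v,label=right:$t_2$] (t2) at (7.6,1.1) {};
\node[v,label=right:$t_1$] (t1) at (7.6,-0.2) {};
\draw[dashed] (p)--(q) (c1)--(c2) (c1)--(n1) (c1)--(n2) (c1)--(n3)
              (c2)--(n1) (c2)--(n2) (c2)--(x3);
\foreach \y in {1.1,1.6,2.1} \draw[tree] (r)--(-0.9,\y);
\draw[tree] (p)--(t0) (q)--(t1) (q)--(t2);
\draw (q)--(t0) (c1)--(t1) (c2)--(t2);
\end{tikzpicture}
\caption{The construction for $(\overline{x}_1\lor\overline{x}_2\lor\overline{x}_3)\land(\overline{x}_1\lor\overline{x}_2\lor x_3)$. Two vertices in the box are adjacent unless a dashed line joins them. Heavy lines belong to $T(\I)$, and $r$ has a tree edge to every vertex in the box.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:order}
A search order $\sigma$ of $G(\I)$ has \cf-tree $T(\I)$ if and only if it starts in $r$ and satisfies $p\prec_\sigma q\prec_\sigma c_j$ for all $j$.
\end{lemma}
\begin{proof}
An \cf-tree contains all edges at the start vertex. The edges from $p$ to the literals, the edge $qt_0$ and the edges $c_jt_j$ are not in $T(\I)$, and they cover every vertex but $r$. So the start must be $r$. Given this start, the neighbors of $r$ are joined to $r$, and each of $t_0,\dots,t_l$ is joined to the earlier of its two neighbors.
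\end{proof}

\begin{lemma}\label{lem:complete}
If $\I$ is satisfiable, then some search order of $G(\I)$ has \cf-tree $T(\I)$.
\end{lemma}
\begin{proof}
Let $A$ be the set of true literals of a satisfying assignment. By Lemma~\ref{lem:clique}, we may begin with the clique $K=\{r,p\}\cup A$. We use the order $r,A,p$, except for LDFS, where we use $r,p,A$.

Now $\lab(q)=K\setminus\{p\}$. Any other unvisited vertex $w$ has a non-neighbor $a\in A$: a false literal misses its negation, $c_j$ misses a true literal of $C_j$, and $t_0,\dots,t_l$ miss all of $A$. Thus
\[
a\in\lab(q)\setminus\lab(w)\qquad\text{and}\qquad\lab(w)\setminus\lab(q)\subseteq\{p\}.
\]
It follows that $w$ does not beat $q$ in MCS or MNS. Nor does it in LBFS, where $a$ precedes $p$, or in LDFS, where $a$ follows $p$. So we may visit $q$ next, and by Lemma~\ref{lem:order} every completion of this run has \cf-tree $T(\I)$.
\end{proof}

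\begin{lemma}\label{lem:sound}
If some search order $\sigma$ of $G(\I)$ has \cf-tree $T(\I)$, then $\I$ is satisfiable.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:clique} and~\ref{lem:order}, $\sigma$ begins with a maximal clique $K$, and $r\prec_\sigma p\prec_\sigma q\prec_\sigma c_j$ for all $j$. Since $q$ comes after its non-neighbor $p$, it is not in $K$, and hence neither is any $c_j$. Since $r\in K$, none of $t_0,\dots,t_l$ is in $K$. Therefore $K\subseteq Y$. By maximality, each $c_j$ has a non-neighbor in $K$, which must be a literal of $C_j$. As a clique contains no two complementary literals, we can make all literals in $K$ true, and this satisfies $\I$.
\end{proof}

\begin{lemma}\label{lem:wc}
The graph $G(\I)$ is weakly chordal.
\end{lemma}
\begin{proof}
Write $G=G(\I)$, and suppose that $(v_1,\dots,v_h)$ with $h\geq5$ is an induced cycle of $G$ or of $\overline{G}$. In both cases, each $v_i$ has two neighbors in $G$ that are not adjacent in $G$. This excludes $t_1,\dots,t_l$ from the cycle. The remaining vertices are those of $Y$ and of the independent set $S=\{t_0,c_1,\dots,c_l\}$. By construction,
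\begin{equation}
\text{in $G$, no vertex of $Y$ has two non-neighbors in $Y$.}\tag{$*$}
\end{equation}

Suppose that the cycle is induced in $\overline{G}$. There $S$ is a clique, so it meets the cycle in at most one vertex or in two consecutive ones. Hence three consecutive vertices lie in $Y$, and the middle one contradicts~$(*)$.

Suppose that the cycle is induced in $G$. By~$(*)$, the vertices $v_1,v_3,v_4$ are not all in $Y$. So the cycle meets $S$, and we renumber it such that $v_2\in S$. Then $v_1,v_3\in Y$. By~$(*)$ we get $v_4\in S$, and thus $v_5\in Y$. Now $v_3$ and its non-neighbors $v_1,v_5$ contradict~$(*)$.
\end{proof}

Lemmas~\ref{lem:complete}, \ref{lem:sound} and~\ref{lem:wc} together prove Theorem~\ref{thm:hard}.

\section{Conclusion}

The \cl-trees of LDFS are easy to recognize because a vertex and its ancestor are compared along a single path of the tree. The \cf-trees of all four searches are hard to recognize because the initial maximal clique can encode a truth assignment. Both proofs apply unchanged when the start vertex is part of the input.

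The reduction also carries over to the generalized trees of Krowiorz and Scheffler~\cite{ks}, who leave the case of LBFS on weakly chordal graphs open. The rooted form of their problem asks for a search order in which every non-root vertex comes after its parent in a given rooted spanning tree. Delete $t_0,\dots,t_l$ from $G(\I)$, and add to $Y$ a vertex $z$ adjacent to all other vertices. Take the tree rooted at $r$ that consists of the path $r,p,z,q$, the edges from $r$ to the literals and the edges $qc_j$. It again forces $p\prec q\prec c_j$, so the proofs of Lemmas~\ref{lem:sound} and~\ref{lem:wc} still apply. So does the proof of Lemma~\ref{lem:complete} for LBFS, with the initial clique ordered as $r,A,p,z$. The rooted problem is therefore \NP-complete for LBFS on weakly chordal graphs.

Our argument needs graphs with many maximal cliques. Is there an equally uniform hardness proof for the four searches on a class with few of them, such as the triangle-free graphs?

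\end{document}
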